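\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dbar}{{d\hspace{-0.05cm}\bar{}\hspace{0.05cm}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{comp}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Optimal Branching Asymptotics for Edge Operators}
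\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that edge pseudo-differential operators preserve variable discrete asymptotics, and that interior ellipticity suffices for the converse. In both directions we find the smallest resulting asymptotic type.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider an elliptic edge-degenerate operator
\begin{equation}\label{deg}
A=r^{-\mu}\sum_{j+|\alpha|\le\mu}a_{j\alpha}(r,y)(-r\partial_r)^j(rD_y)^\alpha
\end{equation}
on $\R_+\times X\times\Omega$. Here $X$ is a closed manifold of dimension $n$, the set $\Omega\subseteq\R^q$ is open, and the coefficients are differential operators on $X$. As $r\to0$, solutions expand in terms $r^{-p}\log^kr$. The exponents come from the points where the conormal symbol $a_0(y,z)=\sum a_{j0}(0,y)z^j$ is not invertible. These points move with $y$, and they may collide and branch.

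Schulze and Volpato \cite{SV} describe this behaviour at finite Sobolev smoothness by spaces $\cW^s(\Omega,\cK^{s,\gamma}_{\cP})$ with a variable discrete asymptotic type $\cP$. Their main results \cite[Theorems 2.13, 2.14]{SV} say that Green and smoothing Mellin operators map such a space to another one, with some resulting type. Non-smoothing operators and the regularity of solutions are left to a later parametrix construction.

We treat both questions for pseudo-differential edge operators with holomorphic, smoothing Mellin and Green parts. Theorem \ref{action} gives the continuity of
\[
A:\cW^s_\comp(\Omega,\cK^{t,\gamma}_{\cP})\to\cW^{s-\mu}_\loc(\Omega,\cK^{t-\mu,\gamma-\mu}_{\cQ})
\]
for all real $s,t$, with the smallest possible $\cQ$. Theorem \ref{reg} is the converse,
\[
u\in\cW^s_\comp(\Omega,\cK^{t,\gamma}),\quad Au\in\cW^{s-\mu}_\loc(U,\cK^{t-\mu,\gamma-\mu}_{\cQ})
\quad\Longrightarrow\quad u\in\cW^s_\loc(U,\cK^{t,\gamma}_{\cP}),
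\]
with the smallest possible $\cP$. For this we assume only that $a_0$ is parameter-dependent elliptic, which follows from interior ellipticity, and invertible on the weight line. The second assumption can be dropped at the cost of an arbitrarily small loss of weight. No invertibility of the principal edge symbol and no edge conditions are required. In both theorems the optimal type is the one already seen on functions that are smooth in $y$. Thus finite or negative smoothness along the edge creates no further exponents or logarithms. Theorem \ref{mult} gives a sharp bound for the powers of $\log r$. For example, in the absence of resonance a simple moving exponent produces at most $\log^jr$ in its $j$-th shadow term, while a square root branch point can produce $\log^{2j+1}r$.

For constant exponents, expansions with distributional coefficients are due to Mazzeo \cite{Ma}. Regularity with branching asymptotics was studied by Schulze \cite{S88}, and the case $\dim X=0$ is treated in \cite{S94}. Stable expansions for elliptic boundary problems in domains with edges were obtained by Costabel and Dauge \cite{CD}, Maz'ya and Rossmann \cite{MR}, and Schmutzler \cite{Sm}. Krainer and Mendoza organise the leading singular terms in a vector bundle \cite{KM1}. They describe domains at finite smoothness for operators of first order \cite{KM2} and semibounded operators of second order \cite{KM3}, under hypotheses on the edge symbol. The spaces of \cite{SV} are studied further in \cite{ST} and \cite{HST}. We have not been able to consult \cite{HST}, and we claim no priority for the mere existence of a resulting type under the action of $A$ or under full edge ellipticity. Our contributions are the regularity without edge ellipticity, the optimal types, and the splitting theorem mentioned next. We do not construct parametrices within the edge algebra.

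The paper has two parts. Section 1 concerns families of meromorphic functions. The definitions of \cite{SV} admit families whose poles cannot be separated by any fixed line, even locally in $y$. Theorem \ref{split} shows that they can nevertheless be split smoothly, and Section 1.3 applies this to Mellin operators. In Section 2.1 we represent edge distributions by amplitudes that are smooth in $y$, extending the way singular functions are written in \cite{SV}. Sections 2.2 and 2.3 contain the two main theorems, and Section 2.4 the bounds on multiplicities.

\section{Meromorphic families and Mellin operators}

\subsection{Examples and basic notions}

Unexplained notation is that of \cite{SV}. In particular $0\in\N$, $\Gamma_c=\{\re z=c\}$, $M$ is the Mellin transform, $\omega$ is a cut-off function, $\omega_\eta(r)=\omega(r[\eta])$, and $\kappa_\lambda u(r)=\lambda^{(n+1)/2}u(\lambda r)$. We normalise $[0]=1$. It is convenient to label weights by their weight lines:
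\[
\cH^t_{[c]}:=\cH^{t,(n+1)/2-c}(X^\wedge),\qquad \cK^t_{[c]}:=\cK^{t,(n+1)/2-c}(X^\wedge),\qquad \op^c:=\op_M^{1/2-c}.
\]
Thus $\omega r^{-p}\in\cK^t_{[c]}$ exactly when $\re p<c$, and a smaller $c$ means more flatness. We fix weight data $(\gamma,(\vartheta,0])$ with $-\infty<\vartheta<0$ and put
\[
c_0:=(n+1)/2-\gamma,\qquad c_*:=c_0+\vartheta.
\]

We use the following standard facts, cf.\ \cite{S98}. The operator $\op^c(f):\cH^t_{[c]}\to\cH^{t-\nu}_{[c]}$ is bounded and depends continuously on $f\in L^\nu_{\rm cl}(X;\Gamma_c)$. The same holds if $f$ depends smoothly on $r\ge0$, with bounded support. For $r$-independent $f$ it commutes with $\kappa_\lambda$. Elements of $\cH^t_{[c]}\cap\cH^t_{[d]}$ have Mellin transforms holomorphic in $c<\re z<d$, and lines of integration can be moved across this strip by Cauchy's theorem. Finally, the norm of $\kappa_\lambda$ on $\cK^t_{[c]}$ is polynomially bounded in $\lambda+\lambda^{-1}$.

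We write $\ord f(y,p)\in\N$ for the order of the pole of $f(y,\cdot)$ at $p$. The \emph{degree} of a meromorphic function in a set is the sum of its pole orders there.

\begin{defn}
Let $E$ be a Fr\'echet space. A \emph{discrete family} over an open set $U\subseteq\R^q$ is a family $f(y,z)$ of $E$-valued rational functions of $z$, vanishing at infinity, with the following properties locally in $y$. The degree is bounded, the poles lie in a disc $|z|\le R-1$, and $y\mapsto f(y,\cdot)\in C(\{|z|=R\},E)$ is smooth. The family is \emph{subordinate} to $\cP:U\times\C\to\N$ if $\ord f\le\cP$.
\end{defn}

Two examples with $q=1$ are
\begin{equation}\label{ex}
\frac1{z^2-y}\qquad\text{and}\qquad\frac{e^{-1/y^2}}{z-\sin(1/y)}.
\end{equation}
The first one branches. The pole of the second crosses every line $\Gamma_\beta$, $|\beta|<1$, in every neighbourhood of $y=0$.

For a continuous seminorm $|\cdot|$ on $E$ let $\|f\|:=\sup_{|z|=R}|f(z)|$.

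\begin{lem}\label{rat}
In \textup{(i)} and \textup{(ii)} consider rational functions of degree $\le N$ that vanish at infinity and have their poles in $|z|\le R-1$.
\begin{itemize}
\item[(i)] If $|z|\le R$ and $z$ has distance $\ge\delta$ from the poles, $0<\delta\le1$, then $|f(z)|\le(2R/\delta)^N\|f\|$.
\item[(ii)] These functions form a closed subset of $C(\{|z|=R\},E)$, on which the degree in any open set is lower semicontinuous.
\item[(iii)] The $y$-derivatives of a discrete family are discrete families, with degrees bounded in terms of the original bound. Off the closure of its pole set in $U\times\C$ the family is smooth, and its derivatives have no poles there.
\end{itemize}
\end{lem}

\begin{proof}
For (i) multiply $f$ by its monic denominator and use the maximum principle. For (ii) pass to a subsequence along which the monic denominators converge; the numerators then converge as well. For (iii) apply (ii) to difference quotients, which have degree $\le2N$, and apply (i) to Taylor remainders.
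\end{proof}

By (iii), discrete families are the Cauchy transforms of the smooth, pointwise discrete families of analytic functionals used in \cite{SV}.

\begin{defn}
A \emph{type} over $U$ in the strip $c<\re z<d$ is a function $\cP:U\times\C\to\N$, vanishing outside the strip, with the following property. For $U'\Subset U$ and $c'>c$, the sums $\sum_{\re z\ge c'}\cP(y,z)$, $y\in U'$, are bounded, and the points $z$ contributing to them stay in a compact subset of $\{\re z<d\}$.
\end{defn}

The types of \cite[Definition 1.22]{SV} are included, with $\cP(y,p_j(y))=m_j(y)+1$. We do not require lines free of poles. If the given types have closed supports, then those constructed below are supported in closed sets with discrete fibres, and so have such lines locally.

\subsection{Splitting of discrete families}

For a function $\chi$ on $U\times\C$, let $\chi f$ be obtained from $f$ by multiplying the principal part of $f(y,\cdot)$ at each pole $p$ by the number $\chi(y,p)$.

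\begin{thm}\label{split}
Let $\cP:U\times\C\to\N$ have bounded support in $z$ and bounded sum $\sum_z\cP(y,z)$, locally uniformly in $y$. Let $a<b$. Then there is a function $\chi:U\times\C\to[0,1]$, equal to $0$ for $\re z\le a$ and to $1$ for $\re z\ge b$, such that $\chi f$ is a discrete family for every discrete family $f$ subordinate to $\cP$, with values in any Fr\'echet space.
\end{thm}

A decomposition of this kind is stated in \cite[Proposition 1.8]{SV}. The argument there keeps a separating contour fixed for nearby $y$. This is possible for closed pole sets, but not in the second example of \eqref{ex}. The idea below is that poles which move quickly have very small principal parts.

\begin{proof}
By a partition of unity we may assume that $U=\R^q$, that $\sum_z\cP(y,z)\le N$, that $\cP$ is supported in $|z|\le R-1$, and that $f$ has compact support in $y$. Let $Z(y)$ be the set of all poles at $y$ of scalar discrete families subordinate to $\cP$. It has at most $N$ points, and by the Hahn--Banach theorem it contains the poles of $f(y)$. For an open interval $I$ let $\#(y,I)$ be the number of points of $Z(y)$ with real part in $I$. By Lemma \ref{rat}(ii) this number is lower semicontinuous in $y$.

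\emph{Construction.} Form a binary tree of open intervals. The root $(a,b)$ has height $N$. An interval $I$ of height $k>0$ has two children $J,J'$ of height $k-1$, its second and its fourth fifth. Define open sets by $V_{(a,b)}=\R^q$ and
\[
V_J:=\text{interior of }\{y\in V_I:\#(y,J)\le k-1\},
\]
and likewise for $J'$. On $V_I$ the number $\#(y,I)$ is at most the height of $I$. Put
\[
d_I(y):=\min\{1,\operatorname{dist}(y,\R^q\setminus V_I)\},\qquad \rho_I:=\max\{d_J,d_{J'}\},
\]
and $\rho_I:=0$ for a leaf. On $\{\rho_I>0\}$ there is a smooth partition of unity $w_J+w_{J'}=1$ with
\begin{equation}\label{w}
|\partial^\alpha w_J|\le C_\alpha\rho_I^{-|\alpha|},\qquad d_J\ge\theta\rho_I\ \text{ where }w_J\ne0,
\end{equation}
for some $\theta>0$, and likewise for $J'$. Indeed, take regularised distances $\tilde d_J\asymp d_J$ with $|\partial^\alpha\tilde d_J|\le C_\alpha d_J^{1-|\alpha|}$ on $V_J$, cf.\ \cite[Chapter VI]{St}. Then set $w_J=\psi(\tilde d_J/\tilde d_{J'})$, where $0\le\psi\le1$ is smooth, vanishes on $[0,1/2]$ and equals $1$ on $[2,\infty]$.

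Let $\delta:=5^{-N}(b-a)/(2N+2)$. Call $\beta\in I$ \emph{admissible} for $(y,I)$ if it has distance $\ge\delta$ from $\re Z(y)$ and from the end points of $I$. Every interval at least as long as a leaf contains such a point. Let $\pi_\beta g$ be the sum of the principal parts of $g$ in $\re z>\beta$. Cauchy's formula and Lemma \ref{rat}(i) give
\begin{equation}\label{pi}
\|\pi_\beta g\|\le C\|g\|
\end{equation}
for $g$ of bounded degree without poles in $|\re z-\beta|<\delta$.

Define $f_I$ on $V_I$, starting from the leaves. Where $\rho_I(y)>0$ put $f_I=w_Jf_J+w_{J'}f_{J'}$. Elsewhere put $f_I(y)=\pi_\beta f(y)$, with an admissible $\beta$ chosen independently of $f$. In every case $f_I(y)$ is a convex combination of functions $\pi_\beta f(y)$ with $\beta$ admissible for $(y,I)$. Hence $f_{(a,b)}=\chi f$ with a function $\chi$ as in the statement. It remains to prove smoothness.

\emph{Local approximation.} We claim the following for every $I$, every integer $m\ge1$ and every $\kappa>0$. If $B$ is a ball of radius $t\le1$ on which $d_I\ge\kappa\sqrt t$, then there is a smooth function $g$ on $B$ with
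\begin{equation}\label{approx}
\|f_I-g\|\le Ct^m,\qquad\|\partial^\alpha g\|\le Ct^{-|\alpha|/2}\quad(|\alpha|\le2m),
\end{equation}
where $C$ is independent of $B$. Since $f_I$ is bounded, we may assume $t$ small. We use induction on the height $k$ of $I$. For a leaf, $f$ has no poles over $I$ when $y\in B$, and $g=f_I$ works by \eqref{pi}. Let $k>0$, and let $y_1$ be the centre of $B$.

Suppose first that $\rho_I(y_1)\ge\kappa\sqrt t/2$. Then $\rho_I\ge\kappa\sqrt t/4$ on $B$. If $w_J$ does not vanish identically on $B$, then $d_J\ge\theta\kappa\sqrt t/8$ on $B$, and the induction hypothesis provides $g_J$. By \eqref{w} we can take $g=w_Jg_J+w_{J'}g_{J'}$.

Now suppose that $\rho_I(y_1)<\kappa\sqrt t/2$. The open ball of radius $\kappa\sqrt t/2$ about $y_1$ lies in $V_I$ but not in $V_J$. It therefore contains a point $y'$ with $\#(y',J)=k$. By semicontinuity, for $y$ near $y'$ all points of $Z(y)$ over $I$ lie over $J$. Hence the Taylor polynomial $T'$ of $f$ at $y'$ of degree $2m-1$ has no poles over $I\setminus\overline J$. In the same way we find a Taylor polynomial $T''$ without poles over $I\setminus\overline{J'}$. On $B$ the differences $f-T'$ and $f-T''$ have bounded degree and norm $O(t^m)$.

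Fix $y\in B$ and a point $\beta_0$ admissible for $y$ and the middle fifth of $I$. Let $\beta_1$ be the midpoint of $I$, and let $\beta$ be admissible for $(y,I)$. If $\beta\ge\beta_0$, then \eqref{pi} gives
\[
\pi_\beta f(y)=\pi_\beta T'(y)+O(t^m)=\pi_{\beta_1}T'(y)+O(t^m).
\]
If $\beta\le\beta_0$, the same argument with $T''$ gives $\pi_\beta f(y)=\pi_{\beta_0}f(y)+O(t^m)$. Thus $f_I=\pi_{\beta_1}T'+O(t^m)$ on $B$. The polynomial $g=\pi_{\beta_1}T'$ has bounded derivatives, and \eqref{approx} follows.

\emph{Smoothness.} Apply \eqref{approx} to the root and expand $g$ by Taylor's formula. On every ball of radius $t\le1$, the function $\chi f$ is then within $Ct^m$ of a polynomial of degree $<2m$. In particular it is continuous. Let $\phi_t$ be a mollifier of radius $t$ that reproduces these polynomials. Then
\[
\|\phi_t*\chi f-\chi f\|\le Ct^m,\qquad\|\partial^\alpha(\phi_t-\phi_{t/2})*\chi f\|\le Ct^{m-|\alpha|}.
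\]
Summing over $t=2^{-i}$ gives $\chi f\in C^{m-1}$. This holds for every $m$ and every seminorm.
\end{proof}

The map $f\mapsto\chi f$ is linear, and it is continuous by the closed graph theorem.

Derivatives in $y$ raise pole orders. For a type $\cP$ and $z$ in its strip let $\cP^{[j]}(y,z)$ be the maximum of $\ord\partial_y^\alpha g(y,z)$, taken over $|\alpha|\le j$ and all scalar discrete families $g$ near $y$ subordinate to $\cP$. By the Hahn--Banach theorem it bounds vector-valued families too. The poles that can merge at $(y_0,p)$ are counted, with and without multiplicity, by
\begin{align*}
N_\cP(y_0,p)&:=\lim_{\varepsilon\to0}\ \sup_{|y-y_0|<\varepsilon}\ \sum_{|z-p|<\varepsilon}\cP(y,z),\\
L_\cP(y_0,p)&:=\lim_{\varepsilon\to0}\ \sup_{|y-y_0|<\varepsilon}\ \#\{z:|z-p|<\varepsilon,\ \cP(y,z)>0\}.
\end{align*}

\begin{prop}\label{der}
$\cP^{[j]}$ is a type, and $\cP^{[j]}\le N_\cP+jL_\cP$.
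\end{prop}

\begin{proof}
Let $\Gamma_{c'}$ lie in the strip. By Theorem \ref{split} and Lemma \ref{rat}(iii), the functions $\sum_{|\alpha|\le j}\partial^\alpha g_\alpha(y,\cdot)$ with $g_\alpha$ subordinate to $\cP$ have degree at most some $N'$ in $\re z\ge c'$, locally uniformly in $y$. They form a vector space. A vector space is not a finite union of proper subspaces, so a single element attains the maximal pole orders at any finitely many points. Hence $\sum_{\re z\ge c'}\cP^{[j]}(y,z)\le N'$. The condition on the support follows from Lemma \ref{rat}(iii).

For the bound fix $g$. By semicontinuity its degree is locally constant on a dense open set of $y$. There its monic denominator is smooth, because its coefficients solve the non-singular Hankel system formed from the expansion of $g$ at infinity. On a smaller dense open set the number of distinct poles is locally constant, so the poles are smooth and have constant orders. Each derivative then raises each order by at most one. For small $\varepsilon$ and such $y$ near $y_0$, the degree of $\partial^\alpha g(y,\cdot)$ in $|z-p|<\varepsilon$ is therefore at most $(N_\cP+|\alpha|L_\cP)(y_0,p)$. Lemma \ref{rat}(ii) extends this to $y=y_0$.
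\end{proof}

\subsection{Mellin operators and amplitudes with asymptotics}

Let
\[
\hat H^s:=L^2(\R^q,[\eta]^{2s}d\eta),\qquad V^{s,t}_c:=\hat H^s\otimes\cK^t_{[c]},\qquad E^s:=C^\infty(X,\hat H^s),
\]
with the Hilbert tensor product. We omit $s,t$ when they are clear. Elements $F(y,\eta)$ of $C^\infty(U,V_c)$ are called \emph{amplitudes}, and elements of $C^\infty(U,\cK^t_{[c]})$ are called \emph{smooth functions}. Everything in this subsection applies equally to smooth functions, with $\C$ in place of $\hat H^s$. For a discrete family $g$ put
\[
Sg(y):=\omega(r)\oint r^{-z}g(y,z)\,\dbar z,
\]
where the contour surrounds the poles. Then $MSg-g$ is entire, and $MSg$ decreases rapidly as $|\operatorname{Im}z|\to\infty$.

\begin{defn}\label{asy}
An amplitude $F\in C^\infty(U,V^{s,t}_d)$ has \emph{asymptotics down to} $c\le d$ if for all $c'\in(c,d)$ and $U'\Subset U$ we can write
\begin{equation}\label{dec}
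F=Sg+F',\qquad F'\in C^\infty(U',V^{s,t}_{c'}),
\end{equation}
with an $E^s$-valued discrete family $g$ whose poles lie in a compact subset of $\{\re z<d\}$. Then $M(\omega F)(y,\cdot)$ is meromorphic in $\re z>c$, and $\ord F$ denotes its pole order. If $\ord F\le\cP$ there, we say that $F$ has \emph{type $\cP$ down to $c$}. We omit ``down to $c$'' when $\Gamma_c$ is the left boundary of the strip of $\cP$.
\end{defn}

If $F$ has type $\cP$ down to $c$, then $g$ in \eqref{dec} can be chosen \emph{subordinate to} $\cP$, with poles in $\re z\ge c'':=(c+c')/2$. To see this, take a decomposition for $c''$ and apply Theorem \ref{split} with $c''<a<b<c'$. The family $\chi g$ is as required, and $S(g-\chi g)\in C^\infty(U',V^{s,\infty}_{c'})$ by Lemma \ref{rat}(iii). The same argument shows that $g$ can be chosen independently of $t$. The families $g$ of this kind form a Fr\'echet space. The amplitudes of type $\cP$ down to $c$ thus form a Fr\'echet space, the projective limit of the non-direct sums \eqref{dec}.

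Dilations preserve this space, since
\begin{equation}\label{dil}
\kappa_\lambda Sg=Sg_\lambda+\big(\omega(\lambda r)-\omega(r)\big)\oint\lambda^{(n+1)/2-z}r^{-z}g\,\dbar z,
\end{equation}
where $g_\lambda$ is the sum of the principal parts of $\lambda^{(n+1)/2-z}g$. The last term vanishes near $r=0$, and all seminorms grow polynomially in $\lambda+\lambda^{-1}$.

By a \emph{Mellin symbol} of order $\nu$ we mean a family $f(y,z)$ of meromorphic operator functions which, locally in $y$ and in every strip of finite width, has the form
\begin{equation}\label{ms}
f=MS\rho+f'.
\end{equation}
Here $\rho$ is an $L^{-\infty}(X)$-valued discrete family. The term $f'$ is holomorphic in the strip and smooth in $y$ with values in $L^\nu_{\rm cl}(X;\Gamma_\beta)$, locally uniformly in $\beta$. This includes the holomorphic and the smoothing Mellin symbols of \cite{SV}. We call $f$ \emph{regular on} $\Gamma_d$ if the closure of its pole set misses $U\times\Gamma_d$.

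\begin{lem}\label{mel}
Let $f$ be a Mellin symbol of order $\nu$, regular on $\Gamma_d$, and let $c<c'<d$.
\begin{itemize}
\item[(i)] For $G\in C^\infty(U,\hat H^s\otimes(\cH^t_{[c]}\cap\cH^t_{[d]}))$ we have
\[
\omega\op^d(f)G=S\sigma+G',\qquad G'\in C^\infty(U,V^{s,t-\nu}_{c'}).
\]
The discrete family $\sigma$ and the remainder $G'$ depend linearly and continuously on $G$, and their values at $y$ depend only on $G(y)$. Every principal part of $\sigma(y,\cdot)$ is a scalar multiple of a principal part of $fMG$ in $c<\re z<d$.
\item[(ii)] If $F\in C^\infty(U,V_d)$ has asymptotics down to $c$, then so has $\omega\op^d(f)\omega F$. Its Mellin transform has the principal parts of $fM(\omega F)$ in $c<\re z<d$.
\end{itemize}
\end{lem}

\begin{proof}
Both statements are local in $y$.

(i) Use \eqref{ms} in a strip containing $\Gamma_c$ and $\Gamma_d$. Apply Theorem \ref{split} to $\rho$ with $c<a<b<c'$, and put $f_+=MS(\chi\rho)$. Then $f-f_+$ has no poles in $b<\re z\le d$, while $f_+$ is regular on $\Gamma_c$ and $\Gamma_d$. Moving the lines of integration gives
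\[
\omega\op^d(f)G=\omega\op^{c'}(f-f_+)G+\omega\op^c(f_+)G+S\sigma,
\]
where $\sigma$ is the sum of the principal parts of $f_+MG$ in $c<\re z<d$. It is smooth in $y$, being a Cauchy integral over a fixed contour. It is $E^s$-valued because $f_+$ is smoothing.

(ii) By \eqref{dec} we have $\omega F=Sg+G$, and (i) applies to $G$ with $c'$ in place of $c$. Use \eqref{ms} in a strip that also contains the poles of $g$. In each of the products $MS\rho\cdot MSg$ and $f'\cdot MSg$, move $\Gamma_d$ to a line left of $\Gamma_c$ and of all poles of that product. The residues form a discrete family as before. This proves the existence of asymptotics. The last assertion holds because the Mellin transform of $(1-\omega)\op^d(f)\omega F$ is holomorphic in $\re z<d$.
\end{proof}

\begin{prop}\label{inv}
Let $a_0=h_0+f_0$, where $h_0\in C^\infty(U,M^\mu_{\mathcal O}(X))$ is parameter-dependent elliptic and $f_0$ is a smoothing Mellin symbol in the sense of \cite[Definition 1.6]{SV}. Then $a_0^{-1}$ is a Mellin symbol of order $-\mu$. It is regular on every line on which $a_0$ is regular and invertible.
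\end{prop}

\begin{proof}
We use the following results of Gohberg and Sigal \cite{GS}. Let $a$ be a meromorphic Fredholm function with principal parts of finite rank, invertible at some point of its connected domain. Then it is invertible off a discrete set. Near each point $p$, up to holomorphic invertible factors on both sides, it equals $1-\sum\Pi_i+\sum(z-p)^{k_i}\Pi_i$, with finitely many disjoint projections $\Pi_i$ of rank one and integers $k_i\neq0$. If $a$ is holomorphic and invertible on the boundary of a rectangle $D$, then the sum of all $k_i$ over $D$ is the same for all such functions sufficiently close to $a$ on $\partial D$.

Fix $y_0$ and a strip. By the definition of Mellin asymptotic types in \cite{SV}, the strip can be enlarged so that $a_0$ is regular on its boundary lines near $y_0$. By ellipticity $a_0$ is invertible in it for large $|\operatorname{Im}z|$. After moving the boundary lines slightly, we obtain a rectangle $D$ such that, for $y$ near $y_0$, $a_0$ is holomorphic and invertible on $\partial D$ and in the rest of the strip outside $D$.

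The number of negative $k_i$ at a point is at most the sum of the ranks of the coefficients in the principal part of $a_0$. Their moduli are at most the pole order. These quantities and the number of poles are locally bounded by the definition of $f_0$. Hence the sum of the positive $k_i$ over $D$ is locally bounded too, and it bounds the degree of $a_0^{-1}$ in $D$.

Kernel cut-off \cite[Theorem 1.2]{SV} gives a parametrix $b\in C^\infty(U,M^{-\mu}_{\mathcal O}(X))$ of $h_0$. With the smoothing families $l=1-ba_0$ and $l'=1-a_0b$ we have
\[
a_0^{-1}=b+lb+la_0^{-1}l'.
\]
So $a_0^{-1}-b$ is smoothing and decreases rapidly as $|\operatorname{Im}z|\to\infty$. Its Cauchy integral over $\partial D$ is the family $\rho$ required in \eqref{ms}. The last assertion follows since invertibility is an open condition.
\end{proof}

\section{Branching asymptotics on the wedge}

\subsection{Edge spaces and amplitudes}

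For an amplitude $F$ put
\[
\Delta F(y):=\int e^{iy\eta}\kappa_{[\eta]}F(y,\eta)\,\dbar\eta .
\]
We call $F$ a \emph{lift} of $\Delta F$. On $y$-independent amplitudes $\Delta$ is the defining isomorphism $V^{s,t}_c\to\cW^s(\R^q,\cK^t_{[c]})$. The operators
\[
(T_\xi F)(y,\eta):=e^{iy\xi}(\tau_\xi F(y))(\eta),\qquad(\tau_\xi v)(\eta):=\kappa_{[\eta+\xi]/[\eta]}v(\eta+\xi),
\]
form a group, and $\Delta T_\xi=\Delta$. By Peetre's inequality and \eqref{dil}, they act on $C^\infty(U,V_c)$, and on the amplitudes of any given type, with polynomial bounds in $\xi$.

If $F$ has compact support, let $\hat F(\xi)$ be its Fourier transform in $y$. Then $F_\xi:=\tau_{-\xi}\hat F(\xi)\in V_c$ decreases rapidly in $\xi$, and
\begin{equation}\label{four}
F=\int T_\xi F_\xi\,\dbar\xi,\qquad\Delta F=\Delta\int F_\xi\,\dbar\xi.
\end{equation}
Since $\Delta$ commutes with multiplication by functions of $y$, it maps $C^\infty(U,V^{s,t}_c)$ continuously to $\cW^s_\loc(U,\cK^t_{[c]})$. A compactly supported $u$ has the lift $\varphi(y)\kappa_{[\eta]}^{-1}\hat u(\eta)$, where $\varphi\in C_0^\infty$ equals $1$ near $\operatorname{supp}u$.

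Let $\cP$ be a type in $c_*<\re z<c_0$. In our notation \cite[Definition 2.4]{SV} reads as follows, with $t$ now independent of $s$. An element $u\in\cW^s_\loc(U,\cK^{t,\gamma})$ belongs to $\cW^s_\loc(U,\cK^{t,\gamma}_\cP)$ if, for all $c>c_*$ and $U'\Subset U$,
\[
u-\Delta Sg\in\cW^s_\loc(U',\cK^t_{[c]})
\]
for an $E^s$-valued discrete family $g$, subordinate to $\cP$, with poles in a compact subset of the strip. By the discussion after Definition \ref{asy} and a partition of unity, this holds if and only if
\begin{equation}\label{char}
\text{for every $c>c_*$, $u$ has locally a lift of type $\cP$ down to $c$.}
\end{equation}

\begin{lem}\label{fib}
\begin{itemize}
\item[(i)] Let $F$ be an amplitude with asymptotics down to $c$. It has type $\cP$ down to $c$ if and only if, for almost every $\eta$, $F(\cdot,\eta)$ is a smooth function of type $\cP$ down to $c$.
\item[(ii)] Let $u\in C^\infty(U,\cK^{\infty,\gamma})$. If $u$ has type $\cP$, it belongs to $\cW^s_\loc(U,\cK^{t,\gamma}_\cP)$ for all $s,t$. If it belongs to these spaces for all $s=t$, then $M(\omega u)(y,\cdot)$ is meromorphic in $\re z>c_*$, with pole orders at most $\cP(y,\cdot)$.
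\end{itemize}
\end{lem}

\begin{proof}
(i) By Fubini's theorem and Sobolev embedding, $g(\cdot,\eta)$ and $F'(\cdot,\eta)$ in \eqref{dec} are smooth for almost every $\eta$. Suppose $g$ is subordinate to $\cP$. Take projections $\Pi_k$ of finite rank in $\hat H^s$ that converge strongly to $1$. Then $\Pi_kg\to g$, and a subsequence converges in $C^\infty$ for almost every $\eta$. Each $(\Pi_kg)(\cdot,\eta)$ is subordinate to $\cP$, and hence so is the limit. Countably many pairs $c',U'$ suffice. Conversely, for fixed $y$ the Laurent coefficients excluded by $\cP$ vanish for almost every $\eta$, so they vanish in $E^s$.

(ii) For $\varphi\in C_0^\infty(U)$ the amplitude $\hat\varphi(\eta)\kappa_{[\eta]}^{-1}u(y)$ lifts $\varphi u$, and it has type $\cP$ by \eqref{dil}. For the converse fix $c$. If $s$ is large, depending only on $c$ and the strip, then $\cW^s_\loc(U',\cK^s_{[c]})\subset C(U',\cK^0_{[c]})$ and the integral $\Delta Sg(y)$ converges absolutely for each $y$. Formula \eqref{dil} now gives the assertion in $\re z>c$.
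\end{proof}

\subsection{The action of edge operators}

We consider $A=\Op_y(a)$ with
\begin{equation}\label{symb}
a(y,\eta)=\omega_\eta r^{-\mu}\op^{c_0}(h)(y,\eta)\omega'_\eta+a_\infty(y,\eta)+m(y,\eta)+g(y,\eta).
\end{equation}
The four terms are as follows.
\begin{itemize}
\item $h(r,y,z,\eta)=\tilde h(r,y,z,r\eta)$, where $\tilde h\in C^\infty(\overline\R_+\times\Omega\times\R^q,M^\mu_{\mathcal O}(X))$.
\item $a_\infty\in S^\mu(\Omega\times\R^q;\cK^t_{[c_0]},\cK^{t-\mu}_{[c]})$ for all $t,c$. This covers the parts of the usual edge symbols \cite{S98} that are localised in $r[\eta]\ge\mathrm{const}$.
\item $m$ is a smoothing Mellin symbol of the edge calculus of \cite{SV}, with leading coefficient $f_{00}$. Locally in $y$ it is a finite sum of terms
\begin{equation}\label{term}
\omega_\eta r^{j-\mu}\op^d(f)(y)\eta^\alpha\omega'_\eta,\qquad|\alpha|\le j,\quad c_0\le d\le c_0+j,
\end{equation}
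where $f$ is understood to be regular on $\Gamma_d$.
\item $g$ is a Green symbol of order $\mu$ in the sense of \cite[Definition 1.23]{SV}, with type $\cQ_g$ in the image.
\end{itemize}
The operator \eqref{deg}, cut off for large $r$, is of this form with $m=g=0$. The conormal symbol of $A$ is
\[
a_0:=h_0+f_{00},\qquad h_0(y,z):=\tilde h(0,y,z,0).
\]

Expand $\tilde h(r,y,z,r\eta)$ in $r$ up to an order $k\ge-\vartheta$. The Taylor polynomial contributes further terms \eqref{term}, with holomorphic $f$ and $d=c_0$. Combine all terms with $j=0$ into one, with $f=a_0$. Let $\cR_j(y,z)$ be the maximum of $\ord f(y,z)$ over the terms with index $j$ and $\re z<d$, or $0$ if there are none. Define the type of $A$ by
\[
\cQ_A(y,z+\mu):=\max\Big\{\cQ_g(y,z+\mu),\ \max_{j\ge0}\cR_j(y,z+j)\Big\},\qquad c_*<\re z<c_0.
\]
It vanishes if $m=g=0$.

For $v\in V^{s,t}_{c_0}$ let $a^\circ v$ be the amplitude $\kappa_{[\eta]}^{-1}a(y,\eta)\kappa_{[\eta]}v(\eta)$. It has values in $V^{s-\mu,t-\mu}_{c_0+\mu}$ and lifts $A\Delta v$. For $F\in C_0^\infty(\Omega,V^{s,t}_{c_0})$ put
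\begin{equation}\label{lift}
\tilde AF:=\int T_\xi a^\circ F_\xi\,\dbar\xi=\int e^{iy\xi}\kappa_{[\eta]}^{-1}a(y,\eta+\xi)\kappa_{[\eta]}\hat F(\xi,\eta)\,\dbar\xi.
\end{equation}
The first expression and \eqref{four} give
\begin{equation}\label{int}
\Delta\tilde A=A\Delta,\qquad\tilde AT_\xi=T_\xi\tilde A.
\end{equation}
The second shows that, for almost every $\eta$,
\begin{equation}\label{fibre}
A\big(e^{iy\eta}\kappa_{[\eta]}F(\cdot,\eta)\big)=e^{iy\eta}\kappa_{[\eta]}(\tilde AF)(\cdot,\eta).
\end{equation}

\begin{prop}\label{str}
Summing over the terms \eqref{term}, we have
\begin{equation}\label{struct}
\tilde AF=\sum\omega r^{j-\mu}\op^d(f)(y)\,\omega\,[\eta]^{\mu-j}(\eta+D_y)^\alpha F+\mathsf GF,
\end{equation}
where $\mathsf G$ maps $C_0^\infty(\Omega,V_{c_0})$ continuously to the amplitudes of type $\cQ_A$. The same formula with $\eta=0$ describes $A$ on smooth functions.
\end{prop}

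\begin{proof}
By the definition of Green symbols, $g^\circ$ maps $V_{c_0}$ continuously to the amplitudes of type $\cQ_g$. The map $a_\infty^\circ$ produces amplitudes with values in $V_{c_*+\mu}$. So does the Taylor remainder of the holomorphic part. Indeed, conjugation by $\kappa_{[\eta]}$ turns $h$ into $\tilde h(r/[\eta],y,z,r\eta/[\eta])$, whose remainder is $r^{k+1}$ times a family bounded in $\eta$. Since $T_\xi$ preserves types with polynomial bounds, the first integral in \eqref{lift} puts these three contributions into $\mathsf G$.

For a term \eqref{term} the operator in the second integral is
\[
\omega(\lambda r)r^{j-\mu}\op^d(f)(y)\,\omega'(\lambda r)[\eta]^{\mu-j}(\eta+\xi)^\alpha,\qquad\lambda=[\eta+\xi]/[\eta].
\]
Here $\lambda+\lambda^{-1}\le C\langle\xi\rangle$. Replacing $\omega(\lambda r)$ by $\omega(r)$ on the left therefore changes the integral by an amplitude with values in every $V_c$. Now $\omega r^{j-\mu}\op^d(f)(y)$ can be taken out of the integral. Replacing $\omega'(\lambda r)$ by $\omega(r)$ leaves the error $\omega r^{j-\mu}\op^d(f)G$, where
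\[
G=\int e^{iy\xi}\big(\omega'(\lambda r)-\omega(r)\big)[\eta]^{\mu-j}(\eta+\xi)^\alpha\hat F(\xi,\eta)\,\dbar\xi
\]
is smooth with values in $\hat H^{s-\mu}\otimes\cH^t_{[c]}$ for every $c$. By Lemma \ref{mel}(i) this error has type $\cQ_A$. What remains is the summand in \eqref{struct}. For smooth functions use the same argument at $\eta=0$.
\end{proof}

\begin{thm}\label{action}
For every type $\cP$ in $c_*<\re z<c_0$ there is a smallest type $\cQ$ such that
\begin{equation}\label{map}
A:\cW^s_\comp(\Omega,\cK^{t,\gamma}_\cP)\to\cW^{s-\mu}_\loc(\Omega,\cK^{t-\mu,\gamma-\mu}_\cQ)
\end{equation}
is continuous for all $s,t\in\R$. It is the maximum of $\ord Au$ over the functions $u\in C_0^\infty(\Omega,\cK^{\infty,\gamma})$ of type $\cP$, and
\begin{equation}\label{Qb}
\cQ(y,z+\mu)\le\max\Big\{\cQ_g(y,z+\mu),\ \max_{j\ge0}\big(\cR_j+\cP^{[j]}\big)(y,z+j)\Big\}.
\end{equation}
If $h=a_\infty=0$, then $t-\mu$ can be replaced by $\infty$.
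\end{thm}

\begin{proof}
Let $F$ have compact support and type $\cP$ down to $c\ge c_*$. By Proposition \ref{str} and Lemma \ref{mel}(ii), $\tilde AF$ has asymptotics down to $c+\mu$, with pole orders bounded by the right-hand side of \eqref{Qb}. The same holds for smooth functions. Define $\cQ$ as the maximum in the statement. It satisfies \eqref{Qb}, so it is a type by Proposition \ref{der}.

Next let $u$ be a compactly supported smooth function with finite $t$, of type $\cP$ only down to $c$. Write $u=Sg_1+u'$ as in \eqref{dec}, with compact supports and with $g_1$ subordinate to $\cP$. Then $\ord ASg_1\le\cQ$. Approximate $u'$ in $C_0^\infty(\Omega,\cK^t_{[c']})$ by functions in $C_0^\infty(\Omega\times X^\wedge)$. Their images have type $\cQ$. By Proposition \ref{str} and Lemma \ref{mel}(i), the principal parts of these images in $\re z>c'+\mu$ converge to those of $Au'$. Hence $Au$ has type $\cQ$ down to $c+\mu$.

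Apply this to $u=e^{iy\eta}\kappa_{[\eta]}F(\cdot,\eta)$. By \eqref{fibre} and Lemma \ref{fib}(i), $\tilde AF$ has type $\cQ$ down to $c+\mu$. Now \eqref{char} and \eqref{int} give the mapping property \eqref{map}. Continuity follows from the closed graph theorem, since $A$ is continuous between the spaces without asymptotics. Lemma \ref{fib}(ii) shows that every type for which \eqref{map} holds for all $s=t$ is at least $\cQ$. If $h=a_\infty=0$, all operators in the proof are smoothing on the cone, which gives the last assertion.
\end{proof}

\subsection{Regularity of solutions}

\begin{thm}\label{reg}
Let $U\subseteq\Omega$ be open. For $y\in U$ assume that $h_0(y,\cdot)$ is parameter-dependent elliptic of order $\mu$ and that $a_0(y,\cdot)$ is invertible on $\Gamma_{c_0}$. Let $\cQ\ge\cQ_A$ be a type over $U$. Then there is a smallest type $\cP$ over $U$ such that, for all $s,t\in\R$, all open $U'\subseteq U$ and all $u\in\cW^s_\comp(\Omega,\cK^{t,\gamma})$,
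\[
Au|_{U'}\in\cW^{s-\mu}_\loc(U',\cK^{t-\mu,\gamma-\mu}_\cQ)\quad\Longrightarrow\quad u|_{U'}\in\cW^s_\loc(U',\cK^{t,\gamma}_\cP).
\]
It is given by
\begin{equation}\label{P}
\cP(y,z)=\max\big\{\ord u(y,z):u\in C_0^\infty(\Omega,\cK^{\infty,\gamma}),\ Au\text{ has type $\cQ$ near }y\big\}.
\end{equation}
\end{thm}

The condition $\cQ\ge\cQ_A$ is void if $m=g=0$. In general it can be arranged by enlarging $\cQ$. The proof rests on three lemmas, in which the hypotheses of the theorem are in force. The first two also hold for smooth functions, with $A$ in place of $\tilde A$.

Write \eqref{struct} as $\tilde A=A_0+A'+\mathsf G$, where $A'$ collects the terms with $j\ge1$, and put
\[
A_0=[\eta]^\mu\omega r^{-\mu}\op^{c_0}(a_0)\omega,\qquad B_0:=[\eta]^{-\mu}\omega\op^{c_0}(a_0^{-1})\omega r^\mu .
\]
The operators $A_0$, $A'$ and $B_0$ are local in $y$. Let $\cR:=\ord a_0^{-1}$ in $c_*<\re z<c_0$. This is a type by Proposition \ref{inv}. We have
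\[
B_0A_0F=\omega^2F-\omega\op^{c_0}(a_0^{-1})(1-\omega^2)\op^{c_0}(a_0)\omega F,
\]
and there is a similar formula for $A_0B_0$. The factor $1-\omega^2$ maps $\cH^t_{[c_0]}$ to $\cH^t_{[c]}$ for every $c\le c_0$. Lemma \ref{mel}(i) therefore shows, for all amplitudes $F$ and $E$ with values in $V_{c_0}$ and $V_{c_0+\mu}$, that
\begin{equation}\label{par}
B_0A_0F-F\ \text{ has type }\cR,\qquad A_0B_0E-E\ \text{ has type }\cQ_A.
\end{equation}

\begin{lem}\label{apriori}
There is a type $\overline\cP$ over $U$ with the following property. If $F\in C_0^\infty(\Omega,V_{c_0})$, $c\ge c_*$, and $\tilde AF$ has type $\cQ$ down to $c+\mu$ over $U'\subseteq U$, then $F$ has type $\overline\cP$ down to $c$ over $U'$.
\end{lem}

\begin{proof}
Define types by $\cP_0=0$ and
\[
\cP_{l+1}(y,z)=\cR(y,z)+\max\Big\{\cQ(y,z+\mu),\ \max_{j\ge1}\big(\cR_j+\cP_l^{[j]}\big)(y,z+j)\Big\}.
\]
We show that $F$ has type $\cP_l$ down to $e_l:=\max\{c,c_0-l\}$. For $l=0$ there is nothing to prove. If it holds for $l$, then $A'F$ has asymptotics down to $e_l+\mu-1$ by Lemma \ref{mel}(ii). Hence $A_0F=\tilde AF-A'F-\mathsf GF$ has asymptotics down to $e_{l+1}+\mu$, and its pole order at $z+\mu$ is bounded by the maximum above. Applying $B_0$ and \eqref{par} gives the assertion for $l+1$. Take $\overline\cP=\cP_l$ with $l\ge-\vartheta$.
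\end{proof}

In particular, \eqref{P} defines a type $\cP\le\overline\cP$.

\begin{lem}\label{solve}
Let $U_0\Subset U'\subseteq U$, $e\le c_0$ and $0<\varepsilon\le1/4$, and put $e'=\min\{e+\varepsilon,c_0\}$. There is a continuous linear map
\[
\mathsf B:C^\infty(U',V^{s-\mu,t-\mu}_{e+\mu})\to C_0^\infty(U',V^{s,t}_{e'}),
\]
independent of $t$, such that $\tilde A\mathsf BE-E$ has type $\cQ_A$ over $U_0$ for every $E$.
\end{lem}

\begin{proof}
Choose $\psi\in C_0^\infty(U')$ equal to $1$ on $U_0$. If $e'=c_0$, put $F=B_0\psi E$ and $\sigma=0$. Otherwise use Lemma \ref{mel}(i) to write $B_0\psi E=S\sigma+F$, where $F$ has values in $V_{e'}$.

For fixed $y$ and near any point with $\re z<c_0$, the Mellin transform of $\omega S\sigma$ has the form $a_0^{-1}\phi_1+\phi_2$ with holomorphic $\phi_1,\phi_2$. This is because Lemma \ref{mel}(i) changes principal parts only by scalar factors. Multiplication by $a_0$ gives $\phi_1+a_0\phi_2$, whose pole order is at most $\cR_0$. Thus $A_0S\sigma$ has type $\cQ_A$. By \eqref{par}, so has $A_0F-\psi E$.

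By Lemma \ref{mel}(i), $A'F$ is the sum of an amplitude of type $\cQ_A$ and one with values in $V_{e'+\varepsilon+\mu-1}\subseteq V_{e+\mu-1/2}$. Denote the latter by $-E_1$. Then $\tilde AF-E+E_1$ has type $\cQ_A$ over $U_0$. Repeat the construction with $E_1$ and $e-1/2$. After finitely many steps the error has values in $V_{c_*+\mu}$. Let $\mathsf BE$ be the sum of the amplitudes $F$ so obtained.
\end{proof}

By the closed graph theorem, $E\mapsto\tilde A\mathsf BE-E$ is continuous into the space of amplitudes of type $\cQ_A$ over $U_0$.

\begin{lem}\label{compl}
Let $u\in C_0^\infty(\Omega,\cK^t_{[c_0]})$ and $c>c_*$. If $Au$ has type $\cQ$ down to $c+\mu$ near $y_0\in U$, then $\ord u(y_0,z)\le\cP(y_0,z)$ for $\re z>c$.
\end{lem}

\begin{proof}
Choose $c<c'<c''<c_0$ and $\varepsilon$ with $c''+\varepsilon<\re z$. By Lemma \ref{apriori}, near $y_0$ we have $u=u_1+u'$. Here $u_1=Sg_1$ for a compactly supported discrete family $g_1$, and $u'$ has values in $\cK^t_{[c']}$. Proposition \ref{str} shows that $A(u-u_1)$ has type $\cQ_A$ down to $c'+\mu$ near $y_0$. Hence $Au_1$ has type $\cQ$ down to $c'+\mu$ there.

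Since $u_1$ has values in $\cK^\infty_{[c_0]}$, near $y_0$ we get $Au_1=Sg_2+E$, where $g_2$ is subordinate to $\cQ$ and $E$ has values in $\cK^\infty_{[c''+\mu]}$. By Lemma \ref{solve} with $e=c''$, the function $u_1-\mathsf BE$ is among those in \eqref{P}. It has the same principal part at $(y_0,z)$ as $u$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{reg}}]
The main point is to find a lift of $u$ that itself solves the lifted equation. Fix $y_0\in U'$ and $c>c_*$. Let $F_0$ be any compactly supported lift of $u$. By \eqref{char}, near $y_0$ there is a lift $G$ of $Au$ of type $\cQ$ down to $c+\mu$. Take $\varphi\in C_0^\infty$, supported where $G$ is defined and equal to $1$ on a neighbourhood $U_0\Subset U'$ of $y_0$. Put
\[
E:=\varphi\,(G-\tilde AF_0).
\]
Then $\Delta E=0$ by \eqref{int}, so $\int E_\xi\,\dbar\xi=0$ by \eqref{four}.

Apply the map $\mathsf B$ of Lemma \ref{solve}, with $e=c_0$, to the $y$-independent amplitudes $E_\xi$, and define
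\[
H:=\int T_\xi\mathsf BE_\xi\,\dbar\xi\in C_0^\infty(U',V^{s,t}_{c_0}).
\]
Since $\Delta T_\xi=\Delta$, we have $\Delta H=\Delta\mathsf B\int E_\xi\,\dbar\xi=0$. Since $\tilde A$ commutes with $T_\xi$, we have
\[
\tilde AH-E=\int T_\xi\big(\tilde A\mathsf BE_\xi-E_\xi\big)\,\dbar\xi .
\]
Over $U_0$ this integral converges in the space of amplitudes of type $\cQ_A$. Consequently $F:=F_0+H$ is a lift of $u$, and $\tilde AF$ has type $\cQ$ down to $c+\mu$ over $U_0$.

By Lemma \ref{apriori}, $F$ has asymptotics down to $c$ over $U_0$. By \eqref{fibre} and Lemma \ref{fib}(i), Lemma \ref{compl} applies to $e^{iy\eta}\kappa_{[\eta]}F(\cdot,\eta)$ at all points of $U_0$, for almost every $\eta$. Using Lemma \ref{fib}(i) once more, we see that $F$ has type $\cP$ down to $c$ over $U_0$. The implication now follows from \eqref{char}.

Finally, by Lemma \ref{fib}(ii) every function in \eqref{P} satisfies the premise of the implication near $y$, for all $s,t$. The same lemma shows that any type for which the implication holds is at least $\cP$.
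\end{proof}

\begin{cor}\label{noweight}
Assume only that $h_0$ is parameter-dependent elliptic. Let $\cQ$ be any type, and let $y_0\in\Omega$. For every sufficiently small $\varepsilon>0$ there are a neighbourhood $U$ of $y_0$ and a type $\cP$ in $c_*<\re z<c_0+\varepsilon$ such that, for all $s,t$ and all $u\in\cW^s_\comp(\Omega,\cK^{t,\gamma})$,
\[
Au|_U\in\cW^{s-\mu}_\loc(U,\cK^{t-\mu,\gamma-\mu}_\cQ)\quad\Longrightarrow\quad u|_U\in\cW^s_\loc(U,\cK^{t,\gamma-\varepsilon}_\cP).
\]
\end{cor}

\begin{proof}
By Proposition \ref{str}, $\Op(g+a_\infty)u$ has a lift of type $\cQ_g$. After enlarging $\cQ$ we may thus assume $g=a_\infty=0$. For small $\varepsilon$ and $y$ near $y_0$, every $\op^{c_0}$ in \eqref{symb} can be replaced by $\op^{c_0+\varepsilon}$ without crossing a pole, and the other lines satisfy $d\ge c_0+\varepsilon$. After a cut-off in $y$, the symbol then has the form \eqref{symb} for the weight $\gamma-\varepsilon$. The function $a_0(y_0,\cdot)$ has only finitely many non-invertibility points in a strip. So $a_0$ is invertible on $\Gamma_{c_0+\varepsilon}$ for small $\varepsilon$ and $y$ near $y_0$. Apply Theorem \ref{reg} with $\max\{\cQ,\cQ_A\}$.
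\end{proof}

\begin{rem}
One cannot take $\varepsilon=0$. Let $X$ be a point, $q=1$ and $A=r^{-1}(-r\partial_r-c_0+y)$. Let $u=e^{-1/y}\omega r^{y-c_0}$ for $y>0$ and $u=0$ for $y\le0$. Then $u$ is smooth with values in $\cK^{\infty,\gamma}$, and $Au$ vanishes near $r=0$. The poles $c_0-y$ accumulate at the weight line, so by Lemma \ref{fib}(ii) no type in $c_*<\re z<c_0$ will do.
\end{rem}

\subsection{Multiplicities at branching points}

By Proposition \ref{der}, the $j$-th term in \eqref{Qb} is at most $\cR_j+N_\cP+jL_\cP$. This value is attained. Let $X$ be a point, $q=1$, $\mu=0$ and $c_*<-j\le0<c_0$. Take $u=S(z^L-y)^{-l}$ near $y=0$, let $\cP=\ord u$, and let $a$ be the term \eqref{term} with $\alpha=j$ and $f=MS(z^{-k})$, $k\ge1$. At $(0,0)$ we have $N_\cP=lL$ and $L_\cP=L$. Since
\begin{equation}\label{pos}
\partial_y^j(z^L-y)^{-l}\big|_{y=0}=l(l+1)\cdots(l+j-1)\,z^{-lL-jL},
\end{equation}
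Proposition \ref{str} gives $\ord Au(0,-j)=k+lL+jL$. For solutions we have the following bound.

\begin{thm}\label{mult}
In Theorem \textup{\ref{reg}} let $m=g=0$, and let the set $\{\cQ>0\}$ be closed in the product of $U$ and the strip. Put $L_i:=\max\{L_\cR(y,p+i),L_\cQ(y,p+\mu+i)\}$. Then
\begin{equation}\label{sharp}
\cP(y,p)\le\sum_{i\ge0}N_\cR(y,p+i)+\max_{i\ge0}N_\cQ(y,p+\mu+i)+\sum_{l\ge1}\max_{i\ge l}L_i .
\end{equation}
For $\cQ=0$, equality is attained by elliptic differential operators \eqref{deg} for any prescribed finite sequence of pairs $(N_\cR(y,p+i),L_i)$ in which each pair is $(0,0)$ or has the form $(l_iL_i,L_i)$ with integers $l_i,L_i\ge1$.
\end{thm}

\begin{proof}
The pole set of $a_0^{-1}$ is now the closed set of non-invertibility points. By the recursion in Lemma \ref{apriori}, all poles below lie in a closed set with discrete fibres. Off this set the functions involved are smooth, so the Leibniz rule applies.

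Let $u$ be as in \eqref{P}, and put $W=M(\omega u)$. Proposition \ref{str} and Lemma \ref{mel}(ii) give
\[
W(z)=a_0^{-1}(z)\Big(G(z)-\sum_{j\ge1}a_j(z+j,D_y)W(z+j)\Big),\qquad c_*<\re z<c_0.
\]
Here $\ord G(y,z)\le\cQ(y,z+\mu)$, and $a_j$ is holomorphic in $z$ and of order $\le j$ in $D_y$. Iterate this identity until the argument of $W$ has real part $\ge c_0$, where $W$ is holomorphic.

Near $p$ we obtain a finite sum of products. Apart from holomorphic factors, each product contains $y$-derivatives of $a_0^{-1}(z+i)$ for distinct shifts $i\ge0$, and at most one factor that is a $y$-derivative of some $G(z+i)$. At most $l$ derivatives in total fall on the factors with shift $\le l$. So if the derivatives are listed by increasing shift, the $l$-th one falls on a factor with shift $i\ge l$. By Proposition \ref{der} it adds at most $L_i$ to the bound for the pole order. This proves \eqref{sharp}.

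For sharpness let $X$ be a point, $q=1$ and $(y,p)=(0,0)$. Let $J$ be the last index with $L_J>0$, and take $c_0=J+1/2$ and $c_*<0$. With $\mu=\sum l_iL_i$ and $\lambda\in\R$ put
\begin{gather*}
a_0(y,z)=\prod_{L_i>0}\big((z-i)^{L_i}-y\big)^{l_i},\\
A=r^{-\mu}\big(a_0(y,-r\partial_r)-\lambda r\partial_y+\sqrt{-1}\,(r\partial_y)^\mu\big).
\end{gather*}
The reduced principal symbol is a non-zero multiple of $(-\rho)^\mu+\sqrt{-1}\,\eta^\mu$, so $A$ is elliptic. For small $y$ define $W_k=0$ for $k<0$, $W_0=a_0^{-1}$, and for $k\geq1$
\[
W_k(z)=a_0^{-1}(z)\big(\lambda\,\partial_yW_{k-1}(z+1)-\sqrt{-1}\,\partial_y^\mu W_{k-\mu}(z+\mu)\big).
\]
Put
\[
u=\omega\sum_{k=0}^{k_0}\oint_{|z-J+k|=1/4}r^{-z}W_k(z)\,\dbar z
\]
and cut off in $y$. By the recursion the terms of $Au$ cancel up to any given order if $k_0$ is large. Thus $Au$ has type $0$ near $y=0$, and $\ord u(0,0)=\ord W_J(0,0)$.

The function $W_J$ is a polynomial in $\lambda$, and the coefficient of $\lambda^J$ is
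\[
a_0^{-1}(z)\,\partial_y\Big(a_0^{-1}(z+1)\,\partial_y\big(\cdots\partial_y\,a_0^{-1}(z+J)\big)\Big).
\]
Near $(0,0)$ we have $a_0^{-1}(z+i)=e_i(y,z)(z^{L_i}-y)^{-l_i}$ with $e_i(0,0)\ne0$, the second factor being omitted if $L_i=0$. The most singular terms arise when each $l$-th derivative falls on a factor $(z^{L_i}-y)^{-l_i}$ with $L_i$ maximal among $i\ge l$. By \eqref{pos} their leading coefficients are positive multiples of $\prod e_i(0,0)$, so they do not cancel. Equality in \eqref{sharp} therefore holds for all but finitely many $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CD} M. Costabel and M. Dauge, \textit{General edge asymptotics of solutions of second-order elliptic boundary value problems I, II}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 109--155, 157--184.

\bibitem{GS} I.C. Gohberg and E.I. Sigal, \textit{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sbornik \textbf{13} (1971), 603--625.

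\bibitem{HST} M. Hedayat Mahmoudi, B.-W. Schulze and L. Tepoyan, \textit{Continuous and variable branching asymptotics}, J. Pseudo-Differ. Oper. Appl. \textbf{6} (2015), 69--112.

\bibitem{KM1} T. Krainer and G.A. Mendoza, \textit{The kernel bundle of a holomorphic Fredholm family}, arXiv:1301.5811.

\bibitem{KM2} T. Krainer and G.A. Mendoza, \textit{Boundary value problems for first order elliptic wedge operators}, arXiv:1307.2398.

\bibitem{KM3} T. Krainer and G.A. Mendoza, \textit{The Friedrichs extension for elliptic wedge operators of second order}, arXiv:1509.01842.

\bibitem{MR} V.G. Maz'ya and J. Rossmann, \textit{On a problem of Babu\v ska}, Math. Nachr. \textbf{155} (1992), 199--220.

\bibitem{Ma} R. Mazzeo, \textit{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

\bibitem{Sm} B. Schmutzler, \textit{The structure of branching asymptotics for elliptic boundary value problems in domains with edges}, Symposium ``Analysis on Manifolds with Singularities'', Teubner-Texte Math. \textbf{131}, 1992.

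\bibitem{S88} B.-W. Schulze, \textit{Regularity with continuous and branching asymptotics for elliptic operators on manifolds with edges}, Integral Equations Operator Theory \textbf{11} (1988), 557--602.

\bibitem{S94} B.-W. Schulze, \textit{The variable discrete asymptotics in pseudo-differential boundary value problems I, II}, Adv. in Partial Differential Equations, Akademie Verlag, Berlin, 1994, pp. 9--96, and 1995, pp. 9--69.

\bibitem{S98} B.-W. Schulze, \textit{Boundary value problems and singular pseudo-differential operators}, J. Wiley, Chichester, 1998.

\bibitem{ST} B.-W. Schulze and L. Tepoyan, \textit{The singular functions of branching edge asymptotics}, arXiv:1202.0387.

\bibitem{SV} B.-W. Schulze and A. Volpato, \textit{Branching asymptotics on manifolds with edge}, arXiv:1004.0332.

\bibitem{St} E.M. Stein, \textit{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, 1970.

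\end{thebibliography}
\end{document}
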